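# Equivalence of unambiguous and drift-determinate one-counter automata in polynomial time

Claude

*Autonomous unpublished manuscript*

## Abstract

We call a weighted one-counter automaton (OCA) *drift-determinate* if no state carries both an increasing and a decreasing loop with commuting labels. Zero tests and ε-transitions are allowed. We show that two inequivalent drift-determinate OCAs over any field differ on a word of polynomial length. The same holds for weighted OCAs of subexponential ambiguity. Over the rationals, equivalence of these automata is therefore in NC².

In particular, language equivalence of unambiguous OCAs is decidable in polynomial time. Our bound contains, with one short proof, the polynomial bounds of Böhm, Göller and Jančar for deterministic OCAs and of Mathew, Penelle, Saivasan and Sreejith for weighted one-deterministic-counter automata.

We also show what happens when the forbidden loops are allowed. Equivalence of probabilistic OCAs over a one-letter alphabet is at least as hard as symbolic determinant identity testing, so a polynomial time algorithm would imply circuit lower bounds. In positive characteristic, shortest distinguishing words can have superpolynomial length.

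## 1 Introduction

This paper asks how much non-determinism a counter can have while equivalence remains decidable in polynomial time. Mathew, Penelle, Saivasan and Sreejith [1] obtained polynomial time for weighted one-deterministic-counter automata (ODCA), in which the input word determines the counter value. We only require that a periodic input determines the direction in which a loop moves the counter.

A *loop* is a closed path of transitions that apply when the counter is positive. Its *label* is the word it reads, and its *effect* is the total change of the counter. A weighted OCA is **drift-determinate** if no state has two loops such that

1. their labels $u,v$ satisfy $uv=vu$, and
2. one has strictly positive effect and the other strictly negative effect.

**Example.** The automata below accept with counter value zero.

(a) The language $\{uav : |u|=|v|\}$ is recognised by incrementing, guessing the middle letter, and decrementing. This OCA is unambiguous and drift-determinate. The number of counter values reachable on one word is unbounded.

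(b) On $a^ib^j$, increment with probability $1/2$ at each $a$ and decrement with probability $1/2$ at each $b$. This OCA is drift-determinate, although its counter can evolve in exponentially many ways.

(c) The simple random walk over a one-letter alphabet is not drift-determinate.

### 1.1 Comparisons with other models

The *profile* of a run is its sequence of counter values. An OCA has *subexponential counter ambiguity* if the accepting runs on each word of length at most $\ell$ have $2^{o(\ell)}$ distinct profiles.

Deterministic OCAs, unambiguous OCAs, weighted visibly OCAs and weighted ODCAs have at most one profile per word. Polynomially ambiguous weighted OCAs have polynomially many. In Section 5 we show that every OCA of subexponential counter ambiguity is equivalent to a drift-determinate OCA of polynomial size.

### 1.2 Motivation

Equivalence is undecidable for non-deterministic OCAs and NL-complete for deterministic ones [3, 4]. Unambiguous OCAs are the natural class in between. For finite automata, unambiguous equivalence is handled by counting runs [9], that is, by passing to weighted automata.

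Weighted OCAs also include probabilistic OCAs, a basic case of the equivalence problem for probabilistic pushdown automata [7]. The authors of [1] present their polynomial time algorithm as a step towards general weighted OCAs. We extend polynomial time well beyond their class and identify an obstacle to extending it to all weighted OCAs. We do not settle the pushdown problem.

### 1.3 Our contributions

**Theorem 1.** *There is a polynomial $P$ with the following property. Let $\mathcal A_1,\mathcal A_2$ be weighted OCAs of size at most $n$ over any field. Suppose that each is drift-determinate or has subexponential counter ambiguity. If they are not equivalent, then they differ on a word of length at most $P(n)$.*

*Equivalence can be decided, and a distinguishing word found, with polynomially many field operations. Over $\mathbb Q$ this takes polynomial time, and the decision problem is in NC².*

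**Corollary 2.** *Language equivalence and universality of unambiguous OCAs, with zero tests and ε-transitions, are in NC² and hence in P.*

This matches Tzeng's bound for unambiguous finite automata [9]. The proof of Theorem 1 has two parts.

1. *Special-word lemma* (Lemma 9). The least distinguishing word is a product of polynomially many powers of short words.
2. *Rationality lemma* (Lemma 10). On words of this shape, a drift-determinate OCA has a rational generating function with a numerator of polynomial degree. This bounds the exponents.

The next two theorems concern automata that are not drift-determinate. *Symbolic determinant identity testing* (SDIT) asks whether the determinant of a matrix of variables and rational constants is the zero polynomial.

**Theorem 3.** *SDIT reduces in polynomial time to equivalence of probabilistic OCAs over a one-letter alphabet without ε-transitions.*

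Kabanets and Impagliazzo [17] proved that if SDIT is in P, then NEXP $\not\subseteq$ P/poly or the permanent has no arithmetic formulas of polynomial size. Extending Theorem 1 to all weighted OCAs over $\mathbb Q$ would therefore prove such a lower bound. In positive characteristic the extension is false.

**Theorem 4.** *For every prime $p$ and every $k\ge1$, there is a one-letter weighted OCA over $\mathbb F_p$, with $O(pk^2)$ states and no ε-transitions, whose shortest word of non-zero weight has length $2p^{k-1}+1$.*

### 1.4 Related work

Valiant and Paterson [3] proved that equivalence of deterministic OCAs is decidable. Böhm, Göller and Jančar [4] bounded the distinguishing words by a polynomial, in the presence of ε-transitions. The weighted results [1, 2] concern real-time automata with a deterministic counter. These proofs follow one counter value in each of the two machines, which is not possible in Example (a).

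For unambiguous vector addition systems with coverability acceptance, equivalence is decidable [6]. Universality is in NC² in fixed dimension with unary updates [5]. That model has no zero tests. Hardness for identity testing was known for one-letter probabilistic pushdown automata [7] and for weighted visibly pushdown automata [8], using an unrestricted stack alphabet.

Several of our tools have earlier sources. A special-word lemma for reachability in ODCAs appears in [1], and we keep the name. Ranks of matrices indexed by prefixes and suffixes are standard for weighted automata [10]. The step from few factors to periodicity is that of Morse and Hedlund [11], used as in Bergman's gap theorem [12]. Balaji et al. [14] study grammars on bounded languages through commutative generating functions. First-passage matrices come from quasi-birth-death processes [13]. Replacing variables by algebraic irrationals, as in Theorem 3, is an idea of Chen and Kao [15] and Lewin and Vadhan [16].

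## 2 Preliminaries

### 2.1 Basic notations

We fix a field $\mathbb F$ and a totally ordered finite alphabet $\Sigma$. We write $u\prec v$ if $|u|<|v|$, or if $|u|=|v|$ and $u$ is lexicographically smaller. If $u\prec v$, then $xuy\prec xvy$. The coefficient of $z^k$ in $g$ is written $[z^k]g$. The degree of a polynomial in several variables is its total degree.

### 2.2 Weighted one-counter automata

**Definition 5.** A *weighted OCA* is a tuple $\mathcal A=(Q,\lambda,\delta_0,\delta_1,\eta)$. Here $Q$ is a finite set of states, $\lambda,\eta\in\mathbb F^Q$ are the initial and final weights, and
$$\delta_0:Q\times(\Sigma\cup\{\varepsilon\})\times Q\times\{0,1\}\to\mathbb F,$$
$$\delta_1:Q\times(\Sigma\cup\{\varepsilon\})\times Q\times\{-1,0,1\}\to\mathbb F.$$
Its *size* is $\max(|Q|,|\Sigma|)$.

A tuple $(p,a,q,e)$ on which $\delta_0$ is non-zero is a *zero transition*. One on which $\delta_1$ is non-zero is a *floating transition*. In both cases the transition reads $a$, moves from $p$ to $q$ and adds $e$ to the counter. A loop is a non-empty closed path of floating transitions.

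A *configuration* is a pair in $Q\times\mathbb N$. A *run* uses zero transitions at counter value $0$ and floating transitions at positive values. It is *accepting* if it goes from some $(p,0)$ with $\lambda_p\ne0$ to some $(q,0)$ with $\eta_q\neq0$. Its weight is then $\lambda_p\eta_q$ times the product of its transition weights.

We assume that every word labels finitely many accepting runs. This is automatic without ε-transitions. It also holds for *unambiguous* OCAs, which have at most one accepting run per word. The sum of the weights of the accepting runs on $w$ is $f_{\mathcal A}(w)$. Two automata are *equivalent* if they define the same function.

The model of [1] accepts at any counter value. To simulate this, add a new state as the only final state. Enter it from each $q$ by ε-transitions of both kinds, with effect $0$ and weight $\eta_q$, and give it a decrementing ε-loop. This preserves drift-determinacy and does not increase the number of accepting runs or profiles.

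We use the following standard pumping argument twice.

**Lemma 6.** *Colour the positions of an accepting run with $K$ colours so that the colour determines the state. Mark a position at which the counter value is $c>K^2$. Then the run factors as*
$$\pi_0\,U\,\pi_1\,\pi_2\,V\,\pi_3,$$
*with the mark between $\pi_1$ and $\pi_2$, so that $U\pi_1\pi_2V$ uses only floating transitions, each of $U,V$ begins and ends in the same colour, and their effects are $a$ and $-a$ for some $a\ge1$.*

*Proof.* For $1\le i\le c$, take the last position with counter value $i$ up to the mark, and the first such position from the mark onwards. Between them the counter is at least $i$. Two values $i<i'$ give the same pair of colours. Let $U$ join their two earlier positions and $V$ their two later positions. ∎

## 3 Lexicographically minimal witness

In this section $\mathcal A$ is any weighted OCA of size at most $n$, and $f=f_{\mathcal A}$ is not the zero function. The *minimal witness* $w$ is the $\prec$-least word with $f(w)\ne0$. Put
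$$m=6n^3,\qquad D=3n^3m=m^2/2,\qquad \rho=(D+1)\,n\,(m+1).$$

### 3.1 A rank bound

Away from zero, the automaton is invariant under shifting the counter. As a result, there are many linear relations between the actions of short words. The next lemma says that zero tests disturb such a relation only by a matrix of small rank.

**Lemma 7.** *Let $S$ be a set of $D+1$ words of length at most $m$. There are $c_s\in\mathbb F$ for $s\in S$, not all zero, such that the matrix*
$$H(x,y)=\sum_{s\in S}c_s\,f(xsy),\qquad x,y\in\Sigma^*,$$
*has rank at most $\rho$.*

*Proof.* Multiply the weight of every ε-transition by an indeterminate $h$. The weight of a word $u$ becomes a polynomial $f_h(u)\in\mathbb F[h]$, and $f_1=f$. There are finitely many paths with a given label and a given number of ε-transitions. Hence the sums over paths below converge in $\mathbb F[[h]]$.

An *$s$-segment* is a path labelled $s$ that does not begin with an ε-transition. For the empty word it is an empty path.

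*Step 1: a linear relation.* Define matrices over $\mathbb F[z,z^{-1}]$ by
$$B_a[p,q]=\sum_e\delta_1(p,a,q,e)z^e\quad(a\in\Sigma),\qquad E[p,q]=\sum_e\delta_1(p,\varepsilon,q,e)z^e .$$
Over $\mathbb F[z,z^{-1}][[h]]$, put $A_a=B_a(I-hE)^{-1}$ and $A_{a_1\cdots a_k}=A_{a_1}\cdots A_{a_k}$. Then $[z^e]A_s[p,q]$ is the total weight of the $s$-segments from $p$ to $q$ that consist of floating transitions and have effect $e$.

Let $\Delta=\det(I-hE)$, which is a unit. Both $\Delta$ and the entries of $\Delta A_a=B_a\operatorname{adj}(I-hE)$ lie in $\mathbb F[h][z,z^{-1}]$, with exponents of $z$ in $[-n,n]$. So the matrices $\Delta^mA_s$ with $|s|\le m$ lie in a free $\mathbb F[h]$-module of rank at most $n^2(2nm+1)\le D$. Hence there are polynomials $c_s(h)$, not all zero, with
$$\sum_{s\in S}c_s(h)A_s=0. \tag{1}$$
After dividing by a power of $h-1$, we may assume that some $c_s(1)$ is non-zero.

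*Step 2: the effect of zero tests.* For configurations $\mathsf c=(p,i)$ and $\mathsf d=(q,j)$, let $T_s(\mathsf c,\mathsf d)$ be the total weight of the $s$-segments that are runs from $\mathsf c$ to $\mathsf d$. Let
$$T'_s(\mathsf c,\mathsf d)=[z^{j-i}]A_s[p,q].$$
This is the corresponding sum over *blind runs*, which use floating transitions only and let the counter range over $\mathbb Z$.

Consider a segment from $\mathsf c$ that takes no transition at counter value $0$. It is a run if and only if it is a blind run, so it cancels in $T_s-T_s'$.

Cut every other segment, of either kind, just before the first transition taken at value $0$. The first part ends in some configuration $(r,0)$ after reading some number $k\le|s|$ of letters. It is empty if $k=0$. The possible first parts are the same for runs and blind runs. For each kind, the possible second parts depend only on $s,r,k$ and $\mathsf d$. Therefore
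$$T_s(\mathsf c,\mathsf d)-T'_s(\mathsf c,\mathsf d)=\sum_{r\in Q}\sum_{k=0}^{|s|}\varphi_{s,r,k}(\mathsf c)\,\psi_{s,r,k}(\mathsf d). \tag{2}$$
Here $\varphi$ is the total weight of the first parts, and $\psi$ is the difference between the total weights of the two kinds of second part.

*Step 3: the rank.* An accepting run on $xsy$ splits uniquely into a run on $x$, an $s$-segment and a $y$-segment. Thus
$$f_h(xsy)=\sum_{\mathsf c,\mathsf d}L_x(\mathsf c)\,T_s(\mathsf c,\mathsf d)\,R_y(\mathsf d),$$
where $L_x$ and $R_y$ sum the weights of the first and last parts, including $\lambda$ and $\eta$. By (1), $\sum_sc_s(h)T'_s=0$. Together with (2), this gives
$$\sum_{s\in S}c_s(h)f_h(xsy)=\sum_{s,r,k}c_s(h)\Big(\sum_{\mathsf c}L_x(\mathsf c)\varphi_{s,r,k}(\mathsf c)\Big)\Big(\sum_{\mathsf d}\psi_{s,r,k}(\mathsf d)R_y(\mathsf d)\Big).$$
The inner sums converge because $L_x$ and $\psi_{s,r,k}$ have finite support modulo each power of $h$.

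The right side is a sum of at most $\rho$ matrices of rank at most one over $\mathbb F((h))$. So all minors of order $\rho+1$ of the left side vanish. These minors are polynomials in $h$, and we may set $h=1$. Take $c_s=c_s(1)$. ∎

### 3.2 Special-word lemma

An *occurrence* of $s$ is a factorisation $w=xsy$. A word is *frequent* if it has more than $\rho$ occurrences in $w$.

**Lemma 8.** *At most $D$ words of length at most $m$ are frequent.*

*Proof.* Otherwise apply Lemma 7 to a set $S$ of $D+1$ such words. Let $s_0$ be the $\prec$-greatest word with $c_{s_0}\neq0$. Choose occurrences $w=x_is_0y_i$ for $0\le i\le\rho$, with $|x_0|<\dots<|x_\rho|$.

If $i<j$ and $c_s\ne0$, then $x_isy_j$ is shorter than $w$. Hence $H(x_i,y_j)=0$. If $s\prec s_0$, then $x_isy_i\prec w$. Hence $H(x_i,y_i)=c_{s_0}f(w)\ne0$. So $H$ contains a triangular submatrix of rank $\rho+1$, a contradiction. ∎

**Lemma 9 (special-word lemma).** *The minimal witness can be written as*
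$$w=u_0v_1^{k_1}u_1\cdots v_r^{k_r}u_r,$$
*where $v_1,\dots,v_r$ and $u_1,\dots,u_{r-1}$ are non-empty and $|u_0v_1u_1\cdots v_ru_r|=O(n^{20})$.*

*Proof.* If $|w|<\rho$, take $r=0$. Otherwise the empty word is frequent. Since $\sum_{k=1}^m(k+1)>D$, Lemma 8 gives a $k\in[1,m]$ such that at most $k$ words of length $k$ are frequent. Call a position of $w$ *good* if a frequent word of length $k$ starts there, and *bad* otherwise.

**Claim 1.** *The number $b$ of bad positions is at most $m+Dn\rho=O(n^{17})$.*

Fewer than $k$ positions are too close to the end for a factor of length $k$ to start there. At any other bad position, take the shortest non-frequent factor starting there. It has the form $sa$, with $s$ frequent, $|s|<k$ and $a\in\Sigma$. There are at most $Dn$ such words, and each occurs at most $\rho$ times. This proves the claim.

**Claim 2.** *The letters in an interval $J$ of good positions spell a word $uv^eu'$ with $|u|,|v|,|u'|\le k$ and $v$ non-empty.*

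For $0\le j\le k$, let $F_j$ be the set of factors of $w$ of length $j$ that start in $J$. Then $1=|F_0|\le\dots\le|F_k|\le k$, so $|F_j|=|F_{j+1}|$ for some $j<k$. Let $\phi_i$ be the factor of length $j$ at position $i$. For $i\in J$, the word $\phi_i$ determines the factor of length $j+1$ at $i$. So it determines both the letter at $i$ and $\phi_{i+1}$. The sequence $(\phi_i)_{i\in J}$ takes at most $k$ values and is periodic from its first repeated value. This proves the claim.

There are at most $b+1$ maximal intervals of good positions, and consecutive ones are separated by a bad position. Applying Claim 2 to each gives a factorisation with $|u_0v_1\cdots v_ru_r|\le b+3m(b+1)=O(n^{20})$. ∎

## 4 Equivalence of drift-determinate OCA

It remains to bound the exponents in Lemma 9. This is where drift-determinacy is used.

### 4.1 Rationality lemma

Let $\mathbf t$ be a finite tuple of commuting variables. Consider an OCA $\mathcal B$ with $N$ states in which every transition weight is an element of $\mathbb F$ times one variable. Its initial and final weights lie in $\mathbb F$. The sum of the weights of all its accepting runs is a power series $G\in\mathbb F[[\mathbf t]]$.

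**Lemma 10 (rationality lemma).** *Suppose that no strongly connected component of the graph of floating transitions of $\mathcal B$ contains both a loop of positive effect and a loop of negative effect. Then $P_0G=P_1$ for some $P_0,P_1\in\mathbb F[\mathbf t]$ with $P_0\ne0$ and $\deg P_1=O(N^3)$.*

*Proof.* Let $A[p,q]$ be the sum of $\text{weight}\cdot z^{\text{effect}}$ over the floating transitions from $p$ to $q$. We work in $\mathbb F[z,z^{-1}][[\mathbf t]]$. The matrix
$$W_k=[z^k](I-A)^{-1}$$
sums the weights of all paths of floating transitions with effect $k$. We first express $G$ through $W_0$ and $W_{-1}$, and then compute these two matrices.

*Step 1: first passages.* Let $Y$ sum the weights of the runs that start at counter value $1$ and stop on first reaching $0$. Cutting a path of effect $-1$ at its first prefix of effect $-1$ gives $W_{-1}=YW_0$. The matrix $W_0$ is invertible because it equals $I$ at $\mathbf t=0$.

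Let $Z_0$ and $Z_1$ be the weight matrices of the zero transitions of effect $0$ and $1$. Cutting accepting runs at their visits to zero gives
$$G=\lambda\,\big(I-Z_0-Z_1W_{-1}W_0^{-1}\big)^{-1}\eta. \tag{3}$$

*Step 2: factorising the determinant.* The determinant $\Delta=\det(I-A)$ is the product of the determinants of the diagonal blocks given by the strongly connected components. Each term in the determinant of a block is a product over disjoint cycles of that component. By hypothesis, this determinant contains only non-negative powers of $z$, or only non-positive ones. Hence
$$\Delta=\Delta_+\Delta_-,\qquad \Delta_+\in\mathbb F[\mathbf t][z],\quad\Delta_-\in\mathbb F[\mathbf t][z^{-1}].$$
Both factors equal $1$ at $\mathbf t=0$. They have degree at most $N$ in $\mathbf t$, and at most $N$ in $z$ and $z^{-1}$ respectively.

*Step 3: a finite linear system.* Put $d=[z^0]\Delta_-$, $\Gamma=d/\Delta$ and $g_k=[z^k]\Gamma$. The series $\Delta_+\Gamma=d/\Delta_-$ has no positive powers of $z$, and its coefficient of $z^0$ is $1$. The series $\Delta_-\Gamma=d/\Delta_+$ has no negative powers of $z$. Thus
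$$[z^0](\Delta_+\Gamma)=1,\qquad [z^k](\Delta_+\Gamma)=[z^{-k}](\Delta_-\Gamma)=0\quad(1\le k\le N).$$
These are $2N+1$ linear equations that involve only $g_{-N},\dots,g_N$. Their matrix has entries of degree at most $N$ and is the identity at $\mathbf t=0$. Let $d'$ be its determinant. By Cramer's rule, $d'g_k$ is a polynomial of degree at most $2N^2$ for $|k|\le N$.

For $k\in\{0,-1\}$ put
$$\widetilde W_k=dd'\,W_k=[z^k]\big(d'\,\Gamma\operatorname{adj}(I-A)\big).$$
The exponents of $z$ in the adjugate lie in $[-(N-1),N-1]$, so only $g_{-N},\dots,g_N$ occur here. Hence $\widetilde W_0$ and $\widetilde W_{-1}$ are polynomial matrices of degree $O(N^2)$.

The scalar $dd'$ cancels in (3), which becomes
$$G=\lambda\,\widetilde W_0\,C^{-1}\eta,\qquad C=(I-Z_0)\widetilde W_0-Z_1\widetilde W_{-1}.$$
The matrix $C$ equals $I$ at $\mathbf t=0$. Take $P_0=\det C$ and $P_1=\lambda\widetilde W_0\operatorname{adj}(C)\eta$. ∎

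### 4.2 The length of a minimal witness

**Lemma 11.** *Let $\mathcal A$ be drift-determinate and of size at most $n$. If $f=f_{\mathcal A}$ is not the zero function, then its minimal witness $w$ has length polynomial in $n$.*

*Proof.* Factorise $w$ as in Lemma 9. Build a graph $\mathcal P$ from a path spelling $u_0u_1\cdots u_r$. For each $i$, attach a cycle spelling $v_i$ at the vertex reached after $u_0\cdots u_{i-1}$. These vertices are distinct. So the paths from the first vertex to the last correspond bijectively to the vectors $e\in\mathbb N^r$, and they spell the words
$$w_e=u_0v_1^{e_1}u_1\cdots v_r^{e_r}u_r .$$
Mark each edge of the $i$-th cycle with a variable $t_i$, and every other edge with $t_0$.

Let $\mathcal B$ be the product of $\mathcal A$ and $\mathcal P$, starting at the first vertex of $\mathcal P$ and accepting at the last. A transition reading a letter is synchronised with an edge of $\mathcal P$, and its weight is multiplied by the mark of that edge. An ε-transition does not move in $\mathcal P$, and its weight is multiplied by $h$. Then $\mathcal B$ has $N=O(n^{21})$ states. With $f_h$ as in Lemma 7, its series is
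$$G=\sum_{e\in\mathbb N^r}f_h(w_e)\;t_0^{|u_0\cdots u_r|}\prod_{i=1}^rt_i^{e_i|v_i|}\ \in\ \mathbb F[h][[t_0,\dots,t_r]].$$

We check the hypothesis of Lemma 10. Suppose a component of $\mathcal B$ has a positive loop and a negative loop. From a state on the first, go to the second, repeat it often enough, and return. This gives loops of both signs at one state. All closed paths at a vertex of $\mathcal P$ are labelled by powers of a single word, so the two labels commute. Projecting to $\mathcal A$ contradicts drift-determinacy.

Lemma 10, applied with the variables $h,t_0,\dots,t_r$, gives $P_0G=P_1$. We may set $h=1$ in this identity because the coefficients of $G$ are polynomials in $h$. If $P_0$ vanishes at $h=1$, then so does $P_1$, and we cancel a factor $h-1$. So we may assume $P_0|_{h=1}\ne0$.

Distinct vectors $e$ give distinct monomials in $G$, and the monomial for $e$ has degree $|w_e|$. Hence $G|_{h=1}$ is non-zero and its terms of lowest degree have degree $|w|$. It follows that $P_1|_{h=1}$ is a non-zero polynomial with no term of degree below $|w|$. Therefore $|w|\le\deg P_1=O(N^3)$. ∎

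The resulting bound is $O(n^{63})$. We have not tried to optimise it.

### 4.3 The algorithm

The next lemma does not need drift-determinacy.

**Lemma 12.** *Given a weighted OCA and a number $\ell$ in unary, one can find a word of length at most $\ell$ with non-zero weight, or report that there is none, with polynomially many field operations. Over $\mathbb Q$ this takes polynomial time, and the existence of such a word is decidable in NC².*

*Proof.* Let $n$ be the size. Consider an accepting run on a word of length at most $\ell$. Colour each position by its state and the number of letters read so far. If the counter exceeds $b=(n(\ell+1))^2$, then Lemma 6 gives ε-labelled loops $U,V$. Repeating them equally often gives infinitely many accepting runs on the same word. So the counter never exceeds $b$.

For the same reason, no configuration repeats within a stretch of ε-transitions. Every such stretch therefore has fewer than $n(b+1)$ transitions.

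Let $M_a$, for $a\in\Sigma\cup\{\varepsilon\}$, be the transition matrices on $Q\times[0,b]$. Extend $\lambda$ and $\eta$ by zero to positive counter values. Put
$$C=\sum_{j<n(b+1)}M_\varepsilon^{\,j},\qquad\lambda'=\lambda C,\qquad M'_a=M_aC.$$
Then $f(a_1\cdots a_k)=\lambda'M'_{a_1}\cdots M'_{a_k}\eta$ for all $k\le\ell$.

For $k=0,\dots,\ell$ in turn, compute a basis for the span of the vectors $\lambda'M'_{a_1}\cdots M'_{a_k}$, chosen among these vectors. To do so, multiply the previous basis by each $M'_a$ and discard dependent vectors. Testing the basis vectors against $\eta$ finds the required word if there is one. Over $\mathbb Q$ all numbers have polynomial bit length.

Over $\mathbb Q$ we also have
$$\sum_{|u|\le\ell}f(u)^2=\sum_{k=0}^{\ell}(\lambda'\otimes\lambda')\Big(\sum_{a\in\Sigma}M'_a\otimes M'_a\Big)^k(\eta\otimes\eta).$$
This sum is zero exactly when there is no such word. It is computable in NC², since powers of rational matrices are. ∎

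## 5 Unambiguous OCA

An unambiguous OCA may have opposite loops with commuting labels at a state that is useful only for small counter values. We remove such loops by storing small values in the control state.

**Lemma 13.** *A weighted OCA with $n$ states and subexponential counter ambiguity is equivalent to a drift-determinate OCA with $n(n^2+1)$ states.*

*Proof.* Put $b=n^2$. Call a state $q$ *high* if some accepting run visits $(q,c)$ with $c>b$.

**Claim.** *No high state has loops $\alpha,\beta$ with commuting labels and effects of strictly opposite signs.*

Suppose $q$ does. The loops $\alpha\beta$ and $\beta\alpha$ have the same label, the same number $l$ of transitions and the same effect $e$, where $|e|\le l$. Their sequences of counter updates differ. Otherwise the update sequences of $\alpha$ and $\beta$ would commute, so they would be powers of one sequence, and their effects could not have opposite signs.

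Apply Lemma 6, with states as colours, to an accepting run through $(q,c)$ with $c>b$. Let $a$ be the effect of $U$. For $j\ge1$ and $\gamma\in\{\alpha\beta,\beta\alpha\}^{aj}$, consider
$$\pi_0\;U^{1+jl}\;\pi_1\;\gamma\;\pi_2\;V^{1+j(l+e)}\;\pi_3 .$$
The path $\gamma$ has $ajl$ transitions and is entered with counter value $c+ajl$. So the counter stays positive along it. It is left with value $c+aj(l+e)\ge c$, and the extra copies of $V$ remove the surplus exactly. Hence this is an accepting run.

For each $j$, these runs have $2^{aj}$ distinct profiles and read the same word, of length $O(j)$. This contradicts the hypothesis and proves the claim.

The new automaton has states $Q\times[0,b]$. It represents the configuration $(q,c)$ by the state $(q,\min(c,b))$ and the counter value $\max(0,c-b)$. Its zero transitions simulate the moves from values $c\le b$. Its floating transitions simulate the moves from values $c>b$, and we keep only those that leave a state $(q,b)$ with $q$ high. Initial and final weights are placed on the states $(q,0)$.

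No accepting run uses a discarded transition. So the accepting runs of the two automata correspond bijectively, with the same labels and weights. Every loop of the new automaton is a loop of the old one at a high state. By the claim, the new automaton is drift-determinate. ∎

**Proof of Theorem 1.** By Lemma 13, both automata are equivalent to drift-determinate automata of polynomial size. Take the disjoint union of these and negate the initial weights of the second. The result is drift-determinate and computes $f_{\mathcal A_1}-f_{\mathcal A_2}$. Lemma 11 gives the polynomial $P$, which does not depend on the field. For the algorithm, apply Lemma 12 with $\ell=P(n)$ to the difference of the two original automata. ∎

**Proof of Corollary 2.** Give weight $1\in\mathbb Q$ to every transition, initial state and final state of an unambiguous OCA. It then computes the characteristic function of its language, and Theorem 1 applies. Universality is equivalence with an automaton for $\Sigma^*$. ∎

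## 6 Weighted OCA without drift-determinacy

In this section the alphabet is $\{a\}$ and there are no ε-transitions. We describe an automaton by its series $\sum_\ell f(a^\ell)x^\ell$. Final states will be reachable only with counter value zero, so the results hold under both acceptance conventions.

Both proofs use a gadget $\mathcal G(p,\theta)$, where $p$ is a prime and $\theta\in\mathbb F$. It has states $s_0,\dots,s_{p-2}$ and the following floating transitions:

- a cycle $s_0\to s_1\to\dots\to s_{p-2}\to s_0$ of $p-1$ increments, each of weight $1$;
- a decrement $s_0\to s_0$ of weight $\theta$.

The two loops at $s_0$ violate drift-determinacy.

Let $y$ be the series of the runs from $(s_0,1)$ that stop on first reaching zero. Such a run ends in $s_0$. It either decrements at once, or climbs to $(s_0,p)$ and then descends $p$ levels. Hence $y=\theta x+x^{p-1}y^p$. The series $u=xy$ is therefore the unique series without constant term that satisfies
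$$u=\theta x^2+u^p. \tag{4}$$

To *insert the gadget* between two states, enter a fresh copy of $s_0$ by a zero transition of effect $1$, and leave it by a zero transition of effect $0$. With weight $1$ on both, this contributes the factor $x\cdot y\cdot x=xu$.

### 6.1 Hardness for identity testing

**Proof of Theorem 3.** By [18], the determinant $F(X_1,\dots,X_k)$ of the input matrix is computed by an algebraic branching program that can be built in polynomial time. This is an acyclic graph with a source and a sink, whose edges are labelled by variables or rational constants. The polynomial $F$ is the sum, over the source-to-sink paths, of the products of their labels. We may assume that all these paths have the same length $d$.

Choose distinct primes $p_1,\dots,p_k>d$ of polynomial magnitude. Turn the vertices into states, with the source initial and the sink final. Replace an edge labelled by a constant $c$ with a zero transition of effect $0$ and weight $c$. Replace an edge labelled $X_i$ by inserting $\mathcal G(p_i,1)$. The series of the resulting OCA is
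$$x^dF(u_1,\dots,u_k),\qquad\text{where }u_i^{p_i}-u_i+x^2=0 .$$

The polynomial $x^2+(T^p-T)$ is irreducible in $\mathbb Q[T][x]$, by Eisenstein's criterion at $T$. By Gauss's lemma, $u_i$ has degree $p_i$ over $\mathbb Q(x)$. These degrees are pairwise coprime, so $\mathbb Q(x,u_1,\dots,u_k)$ has degree $p_1\cdots p_k$ over $\mathbb Q(x)$. The monomials $\prod_iu_i^{e_i}$ with $0\le e_i<p_i$ span this extension, and are therefore linearly independent. Since $\deg F\le d<p_i$ for every $i$, the series is zero if and only if $F=0$.

It remains to make the weights probabilities. Record the sign of the accumulated weight in the control state, and replace each weight by its absolute value. Accepting at the sink with positive sign, or with negative sign, gives two automata whose functions satisfy $f=f^+-f^-$.

Divide all transition weights by an integer $c$ that exceeds every total outgoing weight. For each state and each outcome of the zero test, send the missing probability to a rejecting trap state. The two automata are now probabilistic, and they accept $a^\ell$ with probabilities $c^{-\ell}f^\pm(a^\ell)$. They are equivalent if and only if $F=0$. ∎

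By Lemma 12, a polynomial bound on distinguishing words for these automata would already put SDIT in P.

### 6.2 Long witnesses in positive characteristic

**Proof of Theorem 4.** We first work over $\mathbb F_{p^k}$. In characteristic $p$, the solution of (4) is
$$u_\theta=\sum_{j\ge0}\theta^{p^j}x^{2p^j}.$$

Let $\theta_1,\dots,\theta_k$ be a basis of $\mathbb F_{p^k}$ over $\mathbb F_p$. The matrix $(\theta_i^{p^j})_{1\le i\le k,\;0\le j<k}$ is invertible. Otherwise some non-zero polynomial $\sum_{j<k}b_jT^{p^j}$ would vanish on the basis. Being $\mathbb F_p$-linear, it would have $p^k$ roots, which exceeds its degree. We can therefore choose $c_1,\dots,c_k$ such that $\sum_ic_i\theta_i^{p^j}$ is $0$ for $j<k-1$ and $1$ for $j=k-1$.

Insert the gadgets $\mathcal G(p,\theta_i)$ in parallel between an initial state and a final state, entering the $i$-th with weight $c_i$. This automaton has $O(pk)$ states, and its series is
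$$x\sum_ic_iu_{\theta_i}=x^{2p^{k-1}+1}+\text{terms of higher degree}.$$

To pass to $\mathbb F_p$, replace each state by $k$ states and each weight by the matrix of multiplication by it in the chosen basis. Use the coordinates of $1$ as initial weights. Use an $\mathbb F_p$-linear form $\phi$ with $\phi(1)=1$ for the final weights. The new automaton computes $\phi\circ f$, so it has the same shortest word of non-zero weight. ∎

## 7 Conclusion

Polynomial time equivalence does not require a deterministic counter. It is enough that no state can move the counter in both directions on the same periodic input. Up to a polynomial translation, this covers weighted ODCAs, unambiguous OCAs and all weighted OCAs of subexponential ambiguity. Once such states are allowed, one-letter automata already encode determinant identity testing, and in positive characteristic the polynomial bound on witnesses fails.

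The exponent in our bound is large, and its true value remains to be found. Our method also does not reach unambiguous pushdown automata. Lemma 7 uses the fact that the actions of words of length $m$ on a counter span a space of dimension linear in $m$. With two stack symbols, this dimension can be exponential.
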